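\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Goos-H\"anchen islands and localized modes in elliptical microcavities at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has attributed the localization of optical modes in elliptical microcavities to island chains created by the Goos-H\"anchen shift [J.~Unterhinninghofen, J.~Wiersig, and M.~Hentschel, Phys. Rev. E {\bf 78}, 016201 (2008)]. We prove that this mechanism operates at high frequency $\Omega$ on every totally reflected resonant torus, for any eccentricity, any refractive index, and both polarizations. We identify the stable and the unstable trajectory and show that the island area decays as $\Omega^{-1/2}$, with an explicit prefactor. From the wave equation itself we then construct, for each longitudinal mode number, a ladder of order $\Omega^{1/2}$ quasimodes and long-lived resonances. The quasimodes at one end of the ladder concentrate completely on the stable trajectory, and those at the other end on the unstable one. No tuning to an avoided crossing is needed.
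\end{abstract}
\maketitle

\section{Introduction}

In 1947 Goos and H\"anchen observed that a totally reflected beam is displaced along the reflecting interface~\cite{GH47}. Artmann traced the effect to the angular dependence of the Fresnel phase~\cite{Artmann48}. The Goos-H\"anchen shift (GHS) has since become a standard wave correction to the ray dynamics of optical microcavities~\cite{FCN07,ADH08,UW10}. In mathematics, billiards with an angle-dependent shift are studied as pensive and coin billiards~\cite{DGK24,BC24}.

Unterhinninghofen, Wiersig, and Hentschel~\cite{UWH08} used the GHS to explain why modes of a dielectric ellipse localize along periodic rays near avoided resonance crossings (ARCs)~\cite{Wiersig06}. For two resonant tori they found numerically that the shift creates island chains whose stable and unstable trajectories match the modes. They fitted the island area by powers of the frequency, with exponents $-0.3$ and $-0.72$ at two different eccentricities.

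Later work related the mode numbers of the crossing partners to the period of the trajectory~\cite{Yi15,Yi16}, included the reflection phase in WKB modes of the ellipse~\cite{CW10,WC12}, and described tunneling in deformed disks by pendulum models~\cite{KW16,FKB19}. Resonances close to the real axis are known to exist in convex dielectrics~\cite{PV99}. To our knowledge it has not been established which tori the GHS breaks, how large the islands are asymptotically, or whether the wave equation supports the corresponding localized states.

This paper has two purposes. The first is to answer the questions about rays for all totally reflected resonant tori at once. The key is a monotonicity property of the Fresnel phase summed along a periodic ray. The second is to derive the localization directly from the wave equation, without assuming the augmented ray model or the semiclassical eigenfunction hypothesis. All results are analytical.

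Section~\ref{sec:system} fixes the model, and Sec.~\ref{sec:phase} treats the summed phase. The ray dynamics is analysed in Sec.~\ref{sec:GHS} and the wave problem in Sec.~\ref{sec:modes}. Section~\ref{sec:arc} makes the connection to ARCs, and Sec.~\ref{sec:summary} summarizes the results and their limits.

\section{The system}
\label{sec:system}

The cavity is an ellipse with semiaxes $a>b$, perimeter $s_{\max}$, and refractive index $n>1$. We put $c=\sqrt{a^2-b^2}$. Lengths are measured in units of $R=\sqrt{ab}$, so the normalized frequency $\Omega=kR$ equals $k$. The field obeys
\begin{equation}\label{eq:wave}
-\nabla^2\psi=n^2k^2\psi\ \ \text{inside},\qquad -\nabla^2\psi=k^2\psi\ \ \text{outside}.
\end{equation}
At the boundary $\psi$ is continuous, and the inner normal derivative is $\nu$ times the outer one. Here $\nu=1$ for TM and $\nu=n^2$ for TE polarization. Resonances are the complex $k$ that admit an outgoing solution. We use two small parameters,
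\begin{equation}
h=1/(nk),\qquad \hbar=\sqrt h .
\end{equation}
The symbol $O(h^\infty)$ means smaller than every power of $h$.

By \emph{quasimodes} we mean a sequence of normalized functions, supported in a fixed bounded set, that satisfy the interface conditions exactly and Eq.~(\ref{eq:wave}) up to $O(k^{-\infty})$ in $L^2$, with real $k\to\infty$. The problem defines a self-adjoint, compactly supported (``black box'') perturbation of the Laplacian. For such operators a theorem of Tang and Zworski~\cite{TZ98,Stefanov99} states that the frequencies of any sequence of quasimodes lie within $O(k^{-\infty})$ of resonances.

We next recall the elliptical billiard~\cite{WWD97}. In the coordinates $x+iy=c\cosh(\xi+i\eta)$ the boundary is $\xi=\xi_0$. A counterclockwise ray tangent to a confocal ellipse $\xi=\xi_c$ has momenta
\begin{equation}
p_\eta=\sqrt{\sigma-c^2\cos^2\eta},\qquad |p_\xi|=\sqrt{c^2\cosh^2\xi-\sigma},
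\end{equation}
where $\sigma=c^2\cosh^2\xi_c$ lies between $c^2$ and $a^2$. On the boundary, let $s$ be the arclength, $\chi$ the angle of incidence, and $p=\sin\chi$. With $\rho=ds/d\eta=\sqrt{a^2-c^2\cos^2\eta}$ we have
\begin{equation}\label{eq:lambda}
\rho\sin\chi=p_\eta,\qquad \rho\cos\chi=\lambda\equiv\sqrt{a^2-\sigma}.
\end{equation}
The action and angle variables are $I=\oint p_\eta\,d\eta/2\pi$ and $\theta=\partial_I\int_0^\eta p_\eta\,d\eta'$. They are related to $(s,p)$ by a canonical transformation. Inverting the elliptic integral gives
\begin{equation}\label{eq:rho}
\rho^2=a^2-c^2\operatorname{cd}^2(2K\theta/\pi),
\end{equation}
where the Jacobi function and its quarter periods $K$, $K'$ have modulus $c/\sqrt\sigma$.

Let $S_r(\xi)=\int_{\xi_c}^{\xi}|p_\xi|\,d\xi'$ and $\Theta(I)=2S_r(\xi_0)$. The billiard map $M$ conserves $I$ and advances $\theta$ by
\begin{gather}
\delta(I)=-\Theta'(I)=\pi J(\lambda^2)/J(\infty),\\
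J(V)=\int_0^V\frac{dv}{\sqrt{v(v+\sigma)(v+\sigma-c^2)}} .\nonumber
\end{gather}
The logarithmic $\sigma$-derivative of the integrand increases with $v$, and the upper limit $\lambda^2$ decreases with $\sigma$. Since $dI/d\sigma>0$, it follows that $\delta'(I)<0$.

We fix a resonant torus $I=I_0$, on which $\delta=\delta_0=2\pi r/q$ with coprime $r$, $q$ and $0<r/q<1/2$. All its rays are closed polygons with $q$ vertices and length $L=q\Theta(I_0)+2\pi rI_0$. Its twist is $\beta=\Theta''(I_0)>0$. Our only assumption is that the whole torus is totally reflected, which by Eq.~(\ref{eq:lambda}) means
\begin{equation}\label{eq:TIR}
\mu\equiv\lambda/\sqrt{1-n^{-2}}<b .
\end{equation}
For every ellipse and every $n$ this holds for all $r/q$ below a positive threshold. Constants in error terms may depend on the cavity and on the torus.

\section{Reflection phase on resonant tori}
\label{sec:phase}

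For $p>1/n$ the Fresnel coefficient is $e^{-i\varphi(p)}$, with
\begin{equation}
\varphi(p)=2\arctan\left(\nu\sqrt{\frac{p^2-n^{-2}}{1-p^2}}\right).
\end{equation}
On the torus this phase becomes
\begin{equation}\label{eq:phi0}
\varphi_0(\theta)=2\arctan\frac{\nu W_\mu}{\mu},\qquad W_t=\sqrt{\rho^2-t^2}.
\end{equation}
The phase collected in one round trip is
\begin{equation}\label{eq:Phi}
\Phi(\theta)=\sum_{j=0}^{q-1}\varphi_0(\theta+j\delta_0).
\end{equation}
Let $q_*=q$ for even $q$ and $q_*=2q$ for odd $q$. Since $\varphi_0$ is even and $\pi$-periodic, $\Phi$ is even and has period $\tau=2\pi/q_*$. We show that it has no critical points except those forced by symmetry, and that these are never degenerate.

\begin{theorem}\label{thm:phase}
For both polarizations, $\Phi'>0$ on $(0,\tau/2)$ and $\Phi''(0)>0>\Phi''(\tau/2)$.
\end{theorem}

\emph{Proof.} Put $Y=\pi K'/(2K)$ and consider the rectangle $\cR$ given by $0<\re\theta<\pi/2$, $0<\im\theta<Y$. By the standard mapping property of the Jacobi functions, $\rho^2$ maps $\cR$ conformally onto the upper half-plane. It falls from $b^2$ to $\lambda^2$ up the left side, falls from $\lambda^2$ to $-\infty$ along the top, and exceeds $a^2$ on the right side.

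Let $f$ be one of the functions
\begin{equation}\label{eq:f}
-\frac1{W_t}\ \ (\lambda<t<b),\qquad 2\arctan\frac{n^2W_\mu}{\mu},
\end{equation}
with principal branches. It has three properties.

(i) It is holomorphic for $0<\re\theta<\pi$, $0<\im\theta<Y$, and $f(\pi-\bar\theta)=\overline{f(\theta)}$. It extends continuously to the boundary of this region, except at one inner point of each vertical side. There $\rho^2=t^2$ or $\rho^2=\lambda^2(1+n^{-2})$, respectively.

(ii) $\im f>0$ in $\cR$, because $W_t$ and $W_\mu$ lie in the first quadrant there.

(iii) The function $g(x)=\im f(x+iY)$ is strictly decreasing on $(0,\pi)$. Indeed, for $x<\pi/2$ the two cases give
\[
g=\frac1{\sqrt{t^2-\rho^2}},\qquad g=\ln\frac{z+1}{z-1},
\]
where $z=n^2\sqrt{\mu^2-\rho^2}/\mu>n>1$. Both expressions decrease to zero as $x\to\pi/2$, and $g(\pi-x)=-g(x)$.

Now let $d=\pi/\tau$, which is an integer, and consider
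\[
F(\theta)=\sum_{j=0}^{d-1}f(\theta+j\tau)
\]
in the rectangle $\cR_\tau$ given by $0<\re\theta<\tau/2$, $0<\im\theta<Y$. On its bottom side $\im F=0$. On its right side the terms $j$ and $d-1-j$ are complex conjugates by (i), so again $\im F=0$. On its left side the terms $j$ and $d-j$ are conjugates for $j\geq1$, and the term $j=0$ is covered by (ii). Hence $\liminf\im F\geq0$ there. On the top, $\im F=\sum_jg(x+j\tau)$ decreases strictly and vanishes at $x=\tau/2$, so it is positive for $x<\tau/2$. The minimum principle for harmonic functions gives $\im F>0$ in $\cR_\tau$.

A function that is holomorphic near a real point, real on the axis, and has positive imaginary part above the axis has a positive derivative at that point. Thus $F'>0$ on $(0,\tau/2)$. Near $0$ and $\tau/2$, the function $F$ is holomorphic in $\theta^2$ and in $-(\theta-\tau/2)^2$, respectively. These variables open the lower corners of $\cR_\tau$ into upper half-neighbourhoods of zero. The same remark then gives $F''(0)>0>F''(\tau/2)$.

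For TE polarization $\Phi=(q/d)F$ with the second choice in Eq.~(\ref{eq:f}), which finishes this case. For TM polarization $\varphi_0=2\arccos(\mu/\rho)$ and $\chi=\arccos(\lambda/\rho)$, so
\[
\varphi_0=2\chi-2\int_\lambda^\mu\frac{dt}{W_t}.
\]
A ray turns by $\pi-2\chi$ at each vertex and by $2\pi r$ in total. Therefore
\begin{equation}\label{eq:TM}
\Phi=(q-2r)\pi+\frac{2q}{d}\int_\lambda^\mu F_t\,dt ,
\end{equation}
where $F_t$ is the sum $F$ for $f=-1/W_t$. The three inequalities hold for each $F_t$ and hence for $\Phi$. \eop

We write $\Phi_{\min}=\Phi(0)$ and $\Phi_{\max}=\Phi(\tau/2)$. Let $\Gamma_u$ be the union of the polygons of the torus with vertices at the minima, and $\Gamma_s$ the union of those with vertices at the maxima. Each is a single polygon for even $q$ and a pair of mirror images for odd $q$. The set $\Gamma_u$ is the one that passes through the ends of the major axis. Equation~(\ref{eq:TM}) also shows that in the TM case the variation of $\Phi$ is only $O(n^{-2})$ for large $n$.

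Complex singularities have been used before to show that Melnikov potentials of deformed elliptical billiards are not constant~\cite{PR13}. The argument above also determines the number and the type of the critical points.

\section{Goos-H\"anchen shift}
\label{sec:GHS}

Artmann's shift is $\Delta s=h\varphi'(p)$. For $\nu=1$ this is the expression used in Ref.~\cite{UWH08}, where the augmented ray dynamics is defined as $MG$ with $G(s,p)=(s+\Delta s,p)$. We show that near the torus this dynamics is governed by
\begin{equation}\label{eq:H0}
H_0(\theta,P)=\Phi(\theta)-\frac{q\beta}{2}P^2,\qquad P=\frac{I-I_0}{\hbar}.
\end{equation}
Let $\cA(E)$ be the area of the region $H_0\geq E$ in one cell $0\leq\theta\leq\tau$. By Theorem~\ref{thm:phase} the cell contains exactly one separatrix loop. Its area is
\begin{equation}\label{eq:Astar}
\cA_*=\cA(\Phi_{\min})=2\int_0^\tau\sqrt{\frac{2[\Phi(\theta)-\Phi_{\min}]}{q\beta}}\,d\theta>0 .
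\end{equation}

\begin{theorem}\label{thm:rays}
Fix $P_0,\varepsilon>0$. The following holds for all large $\Omega$.

(a) In the strip $|P|\leq P_0$ the map $(MG)^q$ has exactly $2q_*$ fixed points. They converge to the critical points of $\Phi$, and the trace of the linearized map is
\begin{equation}\label{eq:trace}
2+q\beta\Phi''h+O(h^{3/2}).
\end{equation}
The trajectories near $\Gamma_s$ are elliptic and those near $\Gamma_u$ are hyperbolic.

(b) Each of the $q_*$ elliptic points is surrounded by an invariant curve of $(MG)^q$ that encloses an area of at least $(1-\varepsilon)\hbar\cA_*$ in the $(s,p)$ plane. The whole chain lies between two invariant curves that wind around the phase cylinder and bound an area of at most $(1+\varepsilon)q_*\hbar\cA_*$.
\end{theorem}

\emph{Proof.} The map $G$ is the time-$h$ flow of the Hamiltonian $\varphi(p)$, which is analytic near the torus. For bounded $P$, one step of $MG$ is therefore
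\begin{align*}
\theta&\mapsto\theta+\delta_0-\hbar\beta P+O(\hbar^2),\\
P&\mapsto P-\hbar\varphi_0'(\theta)+O(\hbar^2).
\end{align*}
After $q$ steps we have, with analytic remainders,
\begin{equation}\label{eq:qsteps}
(\theta,P)\mapsto(\theta,P)+\hbar\,(-q\beta P,-\Phi'(\theta))+O(\hbar^2).
\end{equation}
Up to $O(\hbar^2)$ this is the time-$\hbar$ flow of $H_0$.

By Theorem~\ref{thm:phase} the vector field in Eq.~(\ref{eq:qsteps}) has $2q_*$ zeros, all nondegenerate. The implicit function theorem gives the fixed points. The Jacobian matrix $D$ has determinant one, so $\operatorname{tr}D=2-\det(D-1)$. This is Eq.~(\ref{eq:trace}).

For (b), take action-angle variables $(\mathcal I,\alpha)$ of $H_0$ on an annulus inside or outside the separatrix. The map (\ref{eq:qsteps}) becomes
\[
\alpha\mapsto\alpha+\hbar\,\omega(\mathcal I)+O(\hbar^2),\qquad \mathcal I\mapsto\mathcal I+O(\hbar^2).
\]
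The frequency $\omega$ is analytic and nonzero, and it tends to zero at the separatrix. Hence there are annuli with $\omega'\neq0$ arbitrarily close to the separatrix, on either side. The map is exact symplectic, so every closed curve going around such an annulus meets its image. Under these conditions Moser's small twist theorem~\cite{Moser62} provides, for small $\hbar$, invariant curves close to level curves of $H_0$. Since $ds\,dp=\hbar\,d\theta\,dP$, the area bounds follow. \eop

In the normalization of Ref.~\cite{UWH08}, where $s$ is divided by $s_{\max}$, each island thus has the area
\begin{equation}\label{eq:area}
A(\Omega)=\frac{\cA_*}{s_{\max}\sqrt{n\Omega}}\,[1+o(1)].
\end{equation}
The eccentricity enters only through the prefactor.

As an example take $r/q=1/4$, and let $\ell=\sqrt{a^2+b^2}$. Then $L=4\ell$, $\Gamma_u$ is the diamond through the ends of both axes, and $\Gamma_s$ is the rectangle. Condition (\ref{eq:TIR}) reads $b/\ell>1/n$, and
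\[
\Phi_{\max}=4\varphi(1/\sqrt2),\qquad \Phi_{\min}=2\varphi(a/\ell)+2\varphi(b/\ell).
\]
This includes the cavity with eccentricity $0.649$ and $n=3.3$ of Ref.~\cite{UWH08}. Theorem~\ref{thm:rays} confirms the stable rectangle and the unstable diamond found there. It also shows that the exponent $-0.72$ fitted for this chain does not persist as $\Omega\to\infty$.

\section{Localized modes}
\label{sec:modes}

We now return to Eq.~(\ref{eq:wave}) and show that it quantizes the same Hamiltonian $H_0$, with $\hbar$ as Planck's constant. For an integer $N$, the longitudinal mode number, define
\begin{equation}
\hbar_N=\sqrt{\frac{L}{2\pi N}},\qquad j_*=\left\lfloor\frac{\cA_*}{2\pi\hbar_N}\right\rfloor .
\end{equation}

\begin{theorem}\label{thm:waves}
For all large $N$ and $0\leq j\leq j_*$ there are quasimodes $\psi_{N,j}$ with frequencies
\begin{equation}\label{eq:quant}
nk_{N,j}L=2\pi N+\frac{q\pi}{2}+E_{N,j}
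\end{equation}
that have the following properties as $N\to\infty$.

(a) The numbers $E_{N,j}$ are bounded, and uniformly in $j$
\begin{equation}\label{eq:BS}
\cA(E_{N,j})=2\pi\hbar_N\left(j+\tfrac12\right)+o(1).
\end{equation}
For $j\leq(1-\varepsilon)j_*$ with fixed $\varepsilon>0$, the remainder is $O(1/N)$.

(b) There is a resonance within $O(N^{-\infty})$ of each $k_{N,j}$. For given $N$, at least $[1-o(1)]j_*$ of these resonances are distinct.

(c) If $j/j_*\to0$, the integral of $|\psi_{N,j}|^2$ outside any fixed neighbourhood of $\Gamma_s$ tends to zero. If $j/j_*\to1$, the same holds for $\Gamma_u$.
\end{theorem}

The proof takes up the five steps below. A \emph{symbol} is a smooth function with an asymptotic expansion in powers of the small parameter that can be differentiated term by term. We use one-dimensional WKB theory~\cite{Olver74} and the standard semiclassical calculus~\cite{Zworski12,DS99}.

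\subsection{Interior and exterior fields}

Inside the cavity Eq.~(\ref{eq:wave}) separates. The angular equation
\[
(-h^2\partial_\eta^2+c^2\cos^2\eta)\,e=\sigma e
\]
has no turning points near our torus. For integers $m$ with $hm$ near $I_0$, WKB theory gives normalized periodic solutions, up to $O(h^\infty)$,
\begin{equation}\label{eq:em}
e_m(\eta)=A(\eta,hm;h)\,e^{iS(\eta,hm;h)/h}.
\end{equation}
Here $A$ and $S$ are real symbols. The phase $S(\eta,I;h)=\int_0^\eta p_\eta\,d\eta'+O(h^2)$ increases by $\pi I$ when $\eta$ increases by $\pi$. The amplitude is $\pi$-periodic, with $2\pi A^2=\partial_\eta\theta+O(h)$. The eigenvalue is $\sigma_m=\sigma(hm)+O(h^2)$. Up to $O(h^\infty)$, the $e_m$ form an orthonormal basis for the boundary functions whose phase-space support is close to the torus. We identify $e_m$ with $e^{im\theta}/\sqrt{2\pi}$.

The radial equation $-h^2y''=(c^2\cosh^2\xi-\sigma_m)y$ has one simple turning point. We take the solution $y_m$ that decays towards the focal segment and cut it off in the forbidden region, at an exponentially small cost. At a fixed distance beyond the turning point it has the form
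\begin{equation}\label{eq:ym}
y_m=w^{-1/2}\left(e^{i\Psi_m}+e^{-i\Psi_m}\right)+O(h^\infty).
\end{equation}
Here $w=h\partial_\xi\Psi_m=|p_\xi|+O(h^2)$ is a real symbol, and $\Psi_m-S_r/h+\pi/4$ is $h$ times a real symbol. Near the turning point, the Airy approximation bounds $y_m^2$ by a constant times the inverse square root of the distance from it.

Put $\psi_{\rm in}=\sum_m\gamma_my_m(\xi)e_m(\eta)$. The incident and reflected amplitudes are
\begin{equation}\label{eq:gpm}
g^\pm_m=\gamma_me^{\pm i\Psi_m(\xi_0)}.
\end{equation}
At $\xi=\xi_0$, Eq.~(\ref{eq:ym}) gives
\begin{align}
\psi_{\rm in}&=w^{-1/2}(g^++g^-),\nonumber\\
h\partial_\xi\psi_{\rm in}&=iw^{1/2}(g^+-g^-)-hB\psi_{\rm in}.\label{eq:data}
\end{align}
Both $w=\lambda+O(h^2)$ and $B=\partial_\xi w/(2w)$ act here as real diagonal matrices in $m$.

Outside the cavity the equation separates with a different angular operator:
\begin{gather*}
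h^2\partial_\xi^2\psi=\left(Q-n^{-2}c^2\cosh^2\xi\right)\psi,\\
Q=-h^2\partial_\eta^2+n^{-2}c^2\cos^2\eta .
\end{gather*}
On the torus the classical value of $Q-a^2/n^2$ is $(1-n^{-2})W_\mu^2$, which is positive by Eq.~(\ref{eq:TIR}). Up to $O(h^\infty)$ our boundary data therefore lie in the spectral subspace of $Q$ for a compact interval above $a^2/n^2$.

For spectral values $\sigma'$ near this interval, the radial equation has no turning point in a thin collar outside the boundary. It has a real, decaying WKB solution $y_{\rm out}(\xi,\sigma')$ that equals one at $\xi_0$. We cut it off smoothly in $\xi$ and in $\sigma'$, and define $\psi_{\rm out}$ by applying $y_{\rm out}(\xi,Q)$ to the boundary value of $\psi_{\rm in}$. By the spectral theorem, $\psi_{\rm out}$ solves the exterior equation up to $O(h^\infty)$, and its norm is $O(h^{1/2})$ relative to the data. At the boundary
\[
h\partial_\xi\psi_{\rm out}=-\Lambda\psi_{\rm in},
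\]
where $\Lambda$ is a real function of $Q$. Thus $\Lambda$ is self-adjoint. By the functional calculus it is an $h$-pseudodifferential operator, whose principal symbol on the torus is $\sqrt{1-n^{-2}}\,W_\mu$.

\subsection{The reflection operator}

We need $\Lambda$ in the basis $e_m$. Acting on the WKB state (\ref{eq:em}), it multiplies the amplitude by a symbol. The oscillating factor in the matrix element $\langle e_{m'},\Lambda e_m\rangle$ is $e^{-i(m'-m)\tilde\theta}$, where
\[
\tilde\theta(\eta)=\frac{S(\eta,hm';h)-S(\eta,hm;h)}{hm'-hm}.
\]
This is a diffeomorphism of the circle close to $\theta(\eta)$, and it depends smoothly on $hm$ and $hm'$. With $\tilde\theta$ as integration variable, the matrix element is the Fourier coefficient of order $m'-m$ of a symbol in $(\tilde\theta,hm,hm')$. We expand about $h(m+m')/2$ and trade each factor $m'-m$ for a derivative in $\tilde\theta$. This shows that $\Lambda$ is also an $h$-pseudodifferential operator on the $\theta$ circle, with the same principal symbol. Its full symbol is $\pi$-periodic, because $\Lambda$ commutes with $\eta\to\eta+\pi$ and $e_m$ has parity $(-1)^m$.

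By Eq.~(\ref{eq:data}), the derivative condition at the interface reads $i(g^+-g^-)=-X(g^++g^-)$, where
\[
X=w^{-1/2}(\nu\Lambda-hB)w^{-1/2}
\]
is self-adjoint. Its principal symbol on the torus is $\nu W_\mu/\mu=\tan(\varphi_0/2)$. Hence
\[
g^-=Cg^+,\qquad C=(1-iX)(1+iX)^{-1},
\]
and $C$ is unitary with principal symbol $e^{-i\varphi_0}$. Together with Eq.~(\ref{eq:gpm}), the matching problem becomes
\begin{equation}\label{eq:U}
Ug^-=g^-,\qquad U=C\,e^{2i\Psi(\xi_0)}.
\end{equation}

\subsection{Normal form}

We restrict to bounded $P_m=(hm-I_0)/\hbar$. Let $\Op(u)$ be the matrix whose $(m',m)$ element is the Fourier coefficient of order $m'-m$ of $u(\theta,(P_m+P_{m'})/2)$. This is Weyl quantization with Planck's constant $\hbar$. Its estimates are uniform in the offset $I_0/h$.

Substituting $I=I_0+\hbar P$ and $h=\hbar^2$ turns an $h$-symbol into a series $\sum_j\hbar^ju_j(\theta,P)$ with
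\begin{equation}\label{eq:parity}
u_j(\theta,-P)=(-1)^ju_j(\theta,P).
\end{equation}
The Weyl product preserves this property, since its term of order $\hbar^j$ contains $j$ derivatives in $P$.

Taylor expansion of $\Theta$, with $\Theta'=-\delta_0$ and $\Theta''=\beta$, gives
\[
2\Psi_m(\xi_0)=\vartheta-m\delta_0+\frac\beta2P_m^2+O(\hbar),
\]
where $\vartheta=nkL/q-\pi/2$. The remainder is a series of the type (\ref{eq:parity}). Let $T$ be the rotation $(Tg)(\theta)=g(\theta-\delta_0)$, for which $T^q=1$. Then
\begin{gather*}
U=e^{i\vartheta}\,T\Op(u),\\
u=\exp\left\{-i\left[\varphi_0(\theta+\delta_0)-\beta P^2/2\right]\right\}+O(\hbar).
\end{gather*}

We claim that there are a unitary $V$ and a self-adjoint $\hat H=\Op(H)$ such that, to all orders in $\hbar$,
\begin{equation}\label{eq:normal}
V^{-1}UV=e^{i\vartheta}\,T\,e^{-i\hat H/q}.
\end{equation}
Here $H=H_0+\hbar H_1+\dots$ is $\tau$-periodic in $\theta$ and obeys Eq.~(\ref{eq:parity}).

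To prove this, let $\bar f$ be the average of a function $f(\theta,P)$ over the $q$ rotations by $\delta_0$. The equation
\begin{equation}\label{eq:coh}
f(\theta,P)+v(\theta+\delta_0,P)-v(\theta,P)=\bar f(\theta,P)
\end{equation}
has the solution $v=q^{-1}\sum_{l=0}^{q-1}l\,(\bar f-f)(\theta+l\delta_0,P)$. Conjugating $U$ by $\exp[i\hbar^j\Op(v)]$ multiplies $u$ by
\[
\exp\left\{-i\hbar^j\left[v(\theta+\delta_0,P)-v(\theta,P)\right]\right\}+O(\hbar^{j+1}).
\]
For $j=0$ we take $f=\varphi_0(\theta+\delta_0)$, so that $\bar f=\Phi/q$. This gives Eq.~(\ref{eq:normal}) to leading order.

Suppose now that Eq.~(\ref{eq:normal}) holds up to a factor $1-i\hbar^j\Op(f)+O(\hbar^{j+1})$. Unitarity forces $f$ to be real. A conjugation with the solution of Eq.~(\ref{eq:coh}) replaces $f$ by $\bar f$, which we absorb by adding $q\hbar^j\bar f$ to $H$. Each step preserves $\pi$-periodicity and Eq.~(\ref{eq:parity}). Borel summation completes the proof of the claim.

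\subsection{Quantization}

Choose $P_1$ such that $H_0\leq\Phi_{\min}-2$ for $|P|\geq P_1$. Beyond $P_1$, interpolate $H$ smoothly to the constant $\Phi_{\min}-2$. Then $\hat H$ is a bounded self-adjoint operator that depends continuously on $k$. Its spectrum above $\Phi_{\min}-1$ is discrete. The corresponding eigenfunctions are confined to $|P|<P_1$ up to $O(\hbar^\infty)$, so Eq.~(\ref{eq:normal}) applies to them.

Given $N$, choose $l$ with $rl\equiv N\pmod q$. The subspace spanned by the $m\equiv l\pmod{q_*}$ is invariant under $\hat H$, and $T=e^{-2\pi iN/q}$ on it. On this subspace $\hat H$ is an operator on a single cell of length $\tau$ with a Bloch condition. Let $E_0(k)\geq E_1(k)\geq\dots$ be its eigenvalues, with normalized eigenfunctions $v_j$. The eigenvalues are continuous in $k$ and at most $\Phi_{\max}+o(1)$.

By Weyl's law, the number of eigenvalues above $E$ is $[\cA(E)+o(1)]/(2\pi\hbar)$. The function $\cA$ is continuous and strictly decreasing for $E\leq\Phi_{\max}$. Hence, for bounded $nkL-2\pi N$ and $j\leq j_*$, we have $E_j(k)>\Phi_{\min}-1$ and $E_j(k)$ satisfies Eq.~(\ref{eq:BS}). The intermediate value theorem then gives a solution $k=k_{N,j}$ of
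\[
nkL=2\pi N+q\pi/2+E_j(k).
\]
For this $k$, Eq.~(\ref{eq:normal}) shows that $g^-=Vv_j$ solves Eq.~(\ref{eq:U}) up to $O(h^\infty)$.

The field built from $g^-$ thus satisfies Eq.~(\ref{eq:wave}) and the interface conditions up to $O(h^\infty)$. Only wave numbers of order $1/h$ occur, so the mismatch at the interface is $O(h^\infty)$ with all derivatives. We remove it by an $O(h^\infty)$ correction in the outer collar. The norm of the field is bounded above and below, by the orthogonality of the $e_m$ and the form of $y_m$. After normalization we obtain the quasimode $\psi_{N,j}$.

For $E$ above and bounded away from $\Phi_{\min}$, Theorem~\ref{thm:phase} shows that the region $H_0\geq E$ is a single disk per cell, containing one nondegenerate maximum and no other critical point. For such a well the Bohr-Sommerfeld rule holds uniformly, including at the extremum~\cite{HR84,CdV05}. It states that $\cA(E_j)$ equals $2\pi\hbar(j+\frac12)$ up to $O(\hbar^2)$ and a term proportional to $\hbar\oint H_1\,dt$, taken over the orbit $H_0=E_j$. This integral vanishes, because $H_0$ is even and $H_1$ is odd in $P$. Since $\hbar=\hbar_N[1+O(1/N)]$, part (a) follows.

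For $j\leq(1-\varepsilon)j_*$, part (a) separates the $k_{N,j}$ from each other by at least a constant times $N^{-1/2}$. The Tang-Zworski theorem applies to every sequence $j=j(N)$, so it holds uniformly in $j$. As $\varepsilon$ is arbitrary, this proves part (b).

\subsection{Localization}

In the two cases of part (c), $E_{N,j}$ tends to $\Phi_{\max}$ and to $\Phi_{\min}$, respectively. Every limit of the Wigner distributions of $v_j$ is a probability measure on the corresponding level set of $H_0$, and it is invariant under the flow of $H_0$~\cite{Zworski12}. In the first case the level set consists of the maxima. In the second case it is the separatrix. There every point except the saddles is wandering, so by Poincar\'e recurrence the measure is carried by the saddles. In both cases $|v_j(\theta)|^2$ concentrates at the vertex angles of the set $\Gamma=\Gamma_s$ or $\Gamma_u$. The same holds for $g^-=Vv_j$, because $V$ is pseudodifferential.

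It remains to pass from $g^-$ to the field. The exterior carries an intensity $O(h)$. The band $|\xi-\xi_c|<\varepsilon$ carries $O(\sqrt\varepsilon)$, by the orthogonality of the $e_m$ and the bound on $y_m^2$. The region inside this band carries an exponentially small intensity.

For $\xi\geq\xi_c+\varepsilon$ we insert Eqs.~(\ref{eq:em}), (\ref{eq:ym}), and (\ref{eq:gpm}) into $\psi_{\rm in}$ and expand the phases about $I_0$. Up to phase factors independent of $m$, the field is the sum of the two terms
\begin{gather*}
\sum_mg^-_m\,b_\pm(\xi,\eta,P_m;\hbar)\,e^{im\theta_\pm},\\
\theta_\pm=\theta(\eta)\pm\partial_IS_r(\xi)-\delta_0/2 .
\end{gather*}
The $b_\pm$ are symbols, and $\theta_\pm$ are the angles at which the two rays through $(\xi,\eta)$ left the boundary. For fixed $\xi$, each term is an $\hbar$-pseudodifferential operator applied to $g^-$ and evaluated at $\theta_\pm$. Outside a neighbourhood of $\Gamma$, both $\theta_\pm$ stay away from the vertex angles. The $L^2$ norm of each term over that set therefore tends to zero, uniformly in $\xi$. Letting $\varepsilon\to0$ proves part (c). \eop

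The reduction of a resonance to a one-dimensional periodic problem is familiar from the perturbation theory of nearly circular billiards~\cite{PNZ99}. Quasimodes on closed geodesics of a flat torus with a weak potential were constructed by Wunsch, see Refs.~\cite{AFM15,MR18}. Concentration at a saddle in one dimension is due to Colin de Verdi\`ere and Parisse~\cite{CP94}. In the present problem no potential or deformation is added: the dielectric interface supplies $\Phi$, and Theorem~\ref{thm:phase} supplies the required nondegeneracy.

\section{Avoided resonance crossings}
\label{sec:arc}

In the closed ellipse the reflection operator is $C=-1$, and the levels of $\hat H$ belong to individual values of $m$. The levels $m$ and $m+q_*$ cross when a change of eccentricity moves $I_0/h$ through their midpoint. This is the known relation between mode numbers and period~\cite{UWH08,Yi15}. For instance, the partners with $38$ and $46$ azimuthal nodal lines in Ref.~\cite{UWH08} have $m=19$ and $23$, which differ by $q=4$.

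In the dielectric ellipse these levels are coupled by $\Phi$. The coupling is of order one, whereas the uncoupled levels near $P=0$ are only $O(h)$ apart. At high frequency the isolated crossings therefore give way to the ladder of Theorem~\ref{thm:waves}. Its length
\begin{equation}
j_*=\frac{\cA_*}{2\pi}\sqrt{n\Omega}\,[1+o(1)]
\end{equation}
equals the phase-space estimate of Ref.~\cite{UWH08} for the number of modes per island, evaluated with Eq.~(\ref{eq:area}). The estimate is thus a proven lower bound on the number of resonances.

Near the maximum, $\cA(E)$ is $2\pi(\Phi_{\max}-E)/\kappa$ to leading order, with $\kappa=\sqrt{q\beta|\Phi''(\tau/2)|}$. For fixed $j$, Eqs.~(\ref{eq:quant}) and (\ref{eq:BS}) give
\begin{multline}\label{eq:ladder}
nk_{N,j}L=2\pi N+\frac{q\pi}{2}+\Phi_{\max}\\
-\left(j+\tfrac12\right)\kappa\hbar_N+O(1/N).
\end{multline}
Neighbouring resonances of the ladder are separated by $\kappa/(nL\sqrt{n\Omega})$ to leading order, wherever $I_0/h$ lies relative to the crossing points. This spacing takes over the role of the ARC gap. By Eq.~(\ref{eq:trace}), $\kappa\hbar$ is also the stability angle of the elliptic trajectory to leading order.

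In the harmonic approximation $v_j$ is a Hermite function of width $[hq\beta/|\Phi''(\tau/2)|]^{1/4}$. The beams therefore narrow as $\Omega^{-1/4}$, more slowly than the $\Omega^{-1/2}$ of modes in islands that exist already without the GHS~\cite{Yi25}.

\section{Summary}
\label{sec:summary}

We have shown that the Fresnel phase summed over any totally reflected resonant torus of a dielectric ellipse has exactly one maximum and one minimum per period, both nondegenerate. As a consequence the GHS breaks every such torus, the trajectory through the ends of the major axis becomes unstable, and the island area scales as $\Omega^{-1/2}$. The same function governs the wave equation. It produces ladders of order $\Omega^{1/2}$ resonances whose quality factors exceed every power of $\Omega$, together with quasimodes that concentrate on the stable and on the unstable trajectory. For these tori the mechanism proposed in Ref.~\cite{UWH08} is thereby established at high frequency, and it does not require proximity to an ARC.

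The results have three limits. They are asymptotic and give no error bound at the values $\Omega<10$ of the modes shown in Ref.~\cite{UWH08}. They do not cover tori that cross the critical line, such as the bowtie torus for which the exponent $-0.3$ was reported. Finally, localization is proved for the quasimodes. An individual resonant state could mix with another one whose frequency happens to be extremely close, and we have not excluded this.

\begin{thebibliography}{99}
\bibitem{GH47} F. Goos and H. H\"anchen, Ann. Phys. (Leipzig) {\bf 436}, 333 (1947).
\bibitem{Artmann48} K. Artmann, Ann. Phys. (Leipzig) {\bf 437}, 87 (1948).
\bibitem{FCN07} D. H. Foster, A. K. Cook, and J. U. N\"ockel, Opt. Lett. {\bf 32}, 1764 (2007).
\bibitem{ADH08} E. G. Altmann, G. Del Magno, and M. Hentschel, Europhys. Lett. {\bf 84}, 10008 (2008).
\bibitem{UW10} J. Unterhinninghofen and J. Wiersig, Phys. Rev. E {\bf 82}, 026202 (2010).
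\bibitem{DGK24} T. D. Drivas, D. Glukhovskiy, and B. Khesin, arXiv:2408.03279.
\bibitem{BC24} S. Barbieri and A. Clarke, arXiv:2411.13214.
\bibitem{UWH08} J. Unterhinninghofen, J. Wiersig, and M. Hentschel, Phys. Rev. E {\bf 78}, 016201 (2008); arXiv:0805.1987.
\bibitem{Wiersig06} J. Wiersig, Phys. Rev. Lett. {\bf 97}, 253901 (2006).
\bibitem{Yi15} C.-H. Yi, H.-H. Yu, J.-W. Lee, and C.-M. Kim, Phys. Rev. E {\bf 91}, 042903 (2015).
\bibitem{Yi16} C.-H. Yi, H.-H. Yu, and C.-M. Kim, Phys. Rev. E {\bf 93}, 012201 (2016).
\bibitem{CW10} S. C. Creagh and M. M. White, J. Phys. A {\bf 43}, 465102 (2010).
\bibitem{WC12} M. M. White and S. C. Creagh, arXiv:1203.5260.
\bibitem{KW16} J. Kullig and J. Wiersig, Phys. Rev. E {\bf 94}, 022202 (2016).
\bibitem{FKB19} F. Fritzsch, R. Ketzmerick, and A. B\"acker, Phys. Rev. E {\bf 100}, 042219 (2019).
\bibitem{PV99} G. Popov and G. Vodev, Commun. Math. Phys. {\bf 207}, 411 (1999).
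\bibitem{TZ98} S.-H. Tang and M. Zworski, Math. Res. Lett. {\bf 5}, 261 (1998).
\bibitem{Stefanov99} P. Stefanov, Duke Math. J. {\bf 99}, 75 (1999).
\bibitem{WWD97} H. Waalkens, J. Wiersig, and H. R. Dullin, Ann. Phys. (N.Y.) {\bf 260}, 50 (1997).
\bibitem{PR13} S. Pinto-de-Carvalho and R. Ram\'{\i}rez-Ros, Ergodic Theory Dynam. Systems {\bf 33}, 1876 (2013).
\bibitem{Moser62} J. Moser, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 1 (1962).
\bibitem{Olver74} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974).
\bibitem{Zworski12} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\bibitem{DS99} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, Cambridge, 1999).
\bibitem{HR84} B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 41}, 291 (1984).
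\bibitem{CdV05} Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e {\bf 6}, 925 (2005).
\bibitem{PNZ99} R. E. Prange, R. Narevich, and O. Zaitsev, Phys. Rev. E {\bf 59}, 1694 (1999).
\bibitem{AFM15} N. Anantharaman, C. Fermanian-Kammerer, and F. Maci\`a, arXiv:1403.6088.
\bibitem{MR18} F. Maci\`a and G. Rivi\`ere, arXiv:1708.08799.
\bibitem{CP94} Y. Colin de Verdi\`ere and B. Parisse, Commun. Partial Differ. Equ. {\bf 19}, 1535 (1994).
\bibitem{Yi25} C.-H. Yi, B. Dietz, J.-H. Han, and J.-W. Ryu, arXiv:2502.07407.
\end{thebibliography}

\end{document}
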